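# On geometrical first order formulations of supergravities

Claude

*Autonomous unpublished manuscript*

**Abstract**

Call a first order formulation of a supergravity *geometrical* if its supersymmetry laws contain no derivative of the vielbein or of the other dynamical bosons. Julia and Silva argued that such formulations should not exist beyond four dimensions. We give a necessary and sufficient condition for their existence, valid for any finite set of bosonic auxiliary fields of canonical dimension. Among the ungauged Lagrangian supergravities in $D\ge4$, written in their standard variables, exactly three satisfy it: pure $\mathcal N=1$ and $\mathcal N=2$ in four dimensions, and the minimal theory in five. The expected obstruction is thus proved in eleven dimensions and absent in five.

We then show that finitely many auxiliary *fermions* remove the obstruction in every theory. Covariant geometrical formulations of the five- and eleven-dimensional theories are given to all orders in the fermions.

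## 1 Introduction

In the first order supergravity of Deser and Zumino [1], the spin connection is an independent field and the derivative of the vierbein never enters the supersymmetry laws. Any gauge symmetry can be extended to auxiliary fields [2], and Julia and Silva [3] gave an explicit extension for all supergravities. Their general laws, however, contain the induced connection and field strengths, hence $de^a$ and $dA$.

They removed this dependence for $\mathcal N=2$, $D=4$, and called the result "nice". For one first order action of eleven-dimensional supergravity [4] they gave arguments that it cannot be removed. They suggested that the difficulty arises in all dimensions above four, and proposed five dimensions as the test case.

Here we settle the question, allowing the action and the auxiliary fields to vary. Section 2 reduces it to one identity at lowest order in the fermions, and shows that auxiliary fermions always provide a solution. Section 3 applies the identity to supergravities in $D\ge 4$. Sections 4 and 5 construct the formulations in five and eleven dimensions.

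Partially first order forms of the eleven-dimensional theory were found in [5] for the connection and in [6] for the four-form. The torsion and Chern–Simons couplings behind our obstructions were singled out in [3, 7]. We borrow two tools. One is the Hamilton–Pontryagin action [8], which also underlies the parent formulation of [9]. The other is the group manifold computation of a variation as a contraction of $dL$, reviewed in [10]. Couplings between the torsion and the graviphoton already occur in the five-dimensional action of [11], where they generate the Maxwell term.

## 2 From second order to geometrical first order formalisms

### 2.1 Definitions

Let $q^I$ be the components of the dynamical bosons, $\theta^\alpha$ those of the fermions, and $\epsilon^r$ the supersymmetry parameters. Assign the usual weights
$$[q]=0,\qquad[\theta]=\tfrac12,\qquad[\epsilon]=-\tfrac12,\qquad[\partial_\mu]=1 .$$
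Local functions are smooth in $q$ and polynomial in all other variables. The sign $\simeq$ means equality up to a total derivative.

The second order Lagrangian $L(q,\partial q,\theta,\partial\theta)$ has weight two, and its bosonic part is $L_B$. It is invariant under a weight-preserving local supersymmetry. Thus $\delta q$ has the form $\epsilon\theta V(q)$, and $\delta\theta=P^\mu(q)\partial_\mu\epsilon+\dots$, where the dots contain no derivative of $\epsilon$.

A total derivative that is linear in the undifferentiated arbitrary $\epsilon$ must vanish. Hence, with $E$ denoting Euler–Lagrange derivatives,
$$\delta q^IE_I+\delta\theta^\alpha E_\alpha=\partial_\mu W^\mu,\qquad W^\mu=(P^\mu\epsilon)^\alpha E_\alpha .\tag{1}$$

A *formulation* is a Lagrangian $L'$ of weight two with finitely many extra fields $y$, together with a weight-preserving local symmetry $\delta'$. We require the following.

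- The $y$ have positive weight, integer for bosons and half-odd for fermions.
- Their equations are equivalent to $y=y_2$, where the $y_2$ are local functions of $q,\theta$ of the same weights.
- At $y=y_2$ one recovers $L$ up to a total derivative, and $\delta q$, $\delta\theta$.

The formulation is *geometrical* if no derivative of $q$ occurs in the variation of any field. Weight zero is excluded for $y$ because an auxiliary copy of the vielbein would make the question empty. Changes of the first order action and trivial gauge transformations are all covered by this definition.

An extra field of weight two could enter $L'$ only multiplied by a function of $q$, and could not be auxiliary. So $y=(\theta',u,\chi)$, with weights $\frac12,1,\frac32$, and $\theta'_2=M(q)\theta$ for some matrix $M$. Bosonic auxiliary fields are the $u$'s.

For an expression $f$ linear in $\epsilon$, define $f_\zeta$ as follows. Keep the terms linear in $\theta$ with no derivative on $\epsilon$ or $\theta$, and replace $\epsilon^r\theta^\alpha$ by a constant tensor $\zeta^{r\alpha}$. This operation commutes with $\partial_\mu$. It turns $\delta q$ into a point transformation $\delta_\zeta q=V_\zeta(q)$ of the bosons. The central object is
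$$\mathcal O_\zeta:=(\delta\theta^\alpha E_\alpha)_\zeta=\partial_\mu W^\mu_\zeta-V^I_\zeta E_I(L_B).\tag{2}$$
By its first expression, $\mathcal O_\zeta$ is a quadratic form in $\partial q$.

### 2.2 A necessary condition

Suppose a geometrical formulation is given. After integrations by parts its bosonic Lagrangian is
$$L_0(q,\partial q)+B^\mu_{Ii}(q)\,u^i\partial_\mu q^I+\tfrac12X_{ij}(q)\,u^iu^j .$$
Let $L_1(q,\partial q)$ be the value of the last two terms at $u=u_2$. Since $u_2$ is a stationary point,
$$L_B\simeq L_0+L_1,\qquad \frac{\partial L_1}{\partial(\partial_\mu q^I)}=B^\mu_{Ii}u_2^i .\tag{3}$$

The identity (1) also holds for $L'$, with a sum over all its fields and a current $W'^\mu$. This current is $(P^\mu\epsilon)^\alpha E'_\alpha$ plus terms containing the equations of the $y$'s. It therefore reduces to $W^\mu$ at $y=y_2$.

Take any configuration $q(x)$ along which $M(q)$ is constant. Take $\epsilon$ and $\theta$ constant, put $\theta'=M\theta$, and leave $u(x)$ and $\chi(x)$ arbitrary. Work to first order in the fermionic fields. The equation of $\chi$ has weight $\frac12$, so it is algebraic in $\theta,\theta'$ and vanishes on these configurations. Counting weights gives
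$$W'^\mu=j^\mu(q,\partial q)+n^\mu_i(q)u^i+\epsilon\,m^\mu(q)\chi ,$$
with $j$ and $n$ proportional to $\epsilon\theta$. We now compare three kinds of terms in the identity.

1. Its left side contains no $\partial\chi$. Hence $m=0$.
2. Its left side contains $\partial u$ only through $\delta q^IE'_I$. Hence $n^\mu_i=-\delta q^IB^\mu_{Ii}$.
3. At $u=\chi=0$ the variations of $\theta,\theta',u$ vanish, because the formulation is geometrical. Hence $\partial_\mu j^\mu=\delta q^IE_I(L_0)$.

Setting $y=y_2$ and using (3), we obtain
$$\partial_\mu W^\mu_\zeta=V^I_\zeta E_I(L_0)-\partial_\mu\Big(V^I_\zeta\frac{\partial L_1}{\partial(\partial_\mu q^I)}\Big).$$
Equation (2) then gives
$$\mathcal O_\zeta=-\delta_\zeta L_1\quad\text{on every configuration along which $M(q)$ is constant.}\tag{4}$$
Without auxiliary fermions there is no matrix $M$, and (4) is an identity. Note also that the argument only requires the laws to be free of derivatives of those $q$'s which vary in the chosen configuration.

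### 2.3 The converse, and auxiliary fermions

Introduce fields $v^I_\mu$ and put $\Delta^I_\mu=\partial_\mu q^I-v^I_\mu$. A hat denotes the substitution $\partial q\to v$. On a function free of $\partial q$, the total derivative splits as
$$\partial_\mu=\hat\partial_\mu+\Delta^I_\mu\partial_I ,\qquad \partial_I=\partial/\partial q^I,$$
where $\hat\partial_\mu$ produces no $\partial q$. Define
$$\delta'q=\delta q,\qquad\delta'\theta=\widehat{\delta\theta},\qquad\delta'v^I_\mu=\hat\partial_\mu\delta q^I .\tag{5}$$
These laws are geometrical, and they imply $\delta'\Delta^I_\mu=\Delta^J_\mu\,\partial_J\delta q^I$.

Let $\pi^\mu_\alpha(q,\theta)=\partial L/\partial(\partial_\mu\theta^\alpha)$. By (1),
$$\delta L=\partial_\mu(S^\mu+\delta\theta^\alpha\pi^\mu_\alpha),\qquad S^\mu:=W^\mu+\delta q^I\frac{\partial L}{\partial(\partial_\mu q^I)} .\tag{6}$$
By weight, $S^\mu=s^{\mu\nu}_I\partial_\nu q^I+(\text{terms free of }\partial q)$, where $s^{\mu\nu}_I=\epsilon^rC^{\mu\nu}_{rI}(q,\theta)$ is linear in $\theta$. Put
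$$N^\mu_I=-\partial_I\hat S^\mu-\delta'\theta^\alpha\,\partial_I\pi^\mu_\alpha ,$$
and consider
$$\delta'\hat L-\partial_\mu(\hat S^\mu+\delta'\theta^\alpha\pi^\mu_\alpha)-N^\mu_I\Delta^I_\mu .$$
This expression is free of $\partial q$. It contains derivatives of $v$ only in the term $-s^{\mu\nu}_I\partial_\mu v^I_\nu$, and by (6) it vanishes at $v=\partial q$. The coefficient of $\partial_\mu\partial_\nu q$ shows that $s^{\mu\nu}_I$ is antisymmetric. The other terms must then vanish for every $v$. Thus, to all orders in the fermions,
$$\delta'\hat L\simeq N^\mu_I\Delta^I_\mu-s^{\mu\nu}_I\partial_\mu v^I_\nu,\qquad s^{\mu\nu}_I=-s^{\nu\mu}_I .\tag{7}$$
There are two ways to cancel the last term.

*With bosons only.* Since $\partial_{[\mu}v_{\nu]}=-\partial_{[\mu}\Delta_{\nu]}$,
$$-s^{\mu\nu}_I\partial_\mu v^I_\nu\simeq-(\hat\partial_\mu s^{\mu\nu}_I)\Delta^I_\nu-\partial_Js^{\mu\nu}_I\,\Delta^J_\mu\Delta^I_\nu .$$
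The quadratic form on the right is known from (2) and (6):
$$(\partial_Js^{\mu\nu}_I)_\zeta\,\partial_\mu q^J\partial_\nu q^I=\partial_\mu S^\mu_\zeta=\mathcal O_\zeta+\delta_\zeta L_B .\tag{8}$$
Suppose that $\mathcal O_\zeta=\delta_\zeta Y$ for all $\zeta$, with $Y(q,\partial q)$ quadratic in $\partial q$. Under (5), $\Delta$ transforms as $\partial q$ does under $\delta_\zeta$. So the variation of $(Y+L_B)(q,\Delta)$ cancels the quadratic term. Therefore
$$L'=\hat L+p^\mu_I\Delta^I_\mu+(Y+L_B)(q,\Delta)$$
is invariant under (5) and
$$\delta'p^\nu_I=-p^\nu_J\,\partial_I\delta q^J-N^\nu_I+\hat\partial_\mu s^{\mu\nu}_I .$$
The equation of $p$ gives $v=\partial q$, and that of $v$ then determines $p$. This is a geometrical formulation.

*With fermions.* No hypothesis is needed. Take $\Psi$ and $\chi$ antisymmetric in $\mu\nu$, and set
$$L'=\hat L+p^\mu_I\Delta^I_\mu+\chi^{rI}_{\mu\nu}\,(\Psi^{\mu\nu}_{rI}-C^{\mu\nu}_{rI}).$$
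Supplement (5) by
$$\delta'\Psi=\delta'C,\qquad\delta'\chi^{rI}_{\mu\nu}=-\epsilon^r\partial_{[\mu}v^I_{\nu]},\qquad\delta'p^\nu_I=-p^\nu_J\,\partial_I\delta q^J-N^\nu_I+\partial_\mu(\epsilon^r\Psi^{\mu\nu}_{rI}).$$
The variation of $\chi$ converts the last term of (7) into
$$-\epsilon^r\Psi^{\mu\nu}_{rI}\partial_\mu v^I_\nu\simeq-\partial_\mu(\epsilon^r\Psi^{\mu\nu}_{rI})\,\Delta^I_\nu ,$$
and that of $p$ cancels what remains. The new equations are $\Psi=C$ and $\chi=0$, so the new fields are auxiliary.

We have proved two statements.

**(I)** *A geometrical formulation with bosonic auxiliary fields exists if and only if there is a $Y(q,\partial q)$, quadratic in $\partial q$, such that*
$$\mathcal O_\zeta=\delta_\zeta Y\quad\text{for all }\zeta .\tag{9}$$

**(II)** *A geometrical formulation with finitely many bosonic and fermionic auxiliary fields always exists.*

## 3 The case of supergravities

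### 3.1 Standard variables

Being geometrical depends on the choice of dynamical fields, since a redefinition $\theta\to M(q)\theta$ puts $\partial q$ into $\partial\theta$. We consider ungauged two-derivative supergravities with a Lagrangian, in $4\le D\le11$, in their standard variables [12].

The bosons are the Einstein frame vielbein $e^a$ and $p$-forms $A_p$ with $0\le p\le D/2-1$. The gravitini $\psi$ are one-forms, the spin-$\frac12$ fields $\lambda$ are zero-forms, and their kinetic terms do not mix. We omit wedge products and write $\gamma_{(n)}=(\gamma_ae^a)^n/n!$. The *rank* of a bilinear is its number of antisymmetrised gamma matrices. We use the following known properties.

- One has $\delta e^a\propto\bar\epsilon\gamma^a\psi$.
- The variation $\delta A_p$ is a combination of $\bar\epsilon\gamma_{(p-1)}\psi$ and $\bar\epsilon\gamma_{(p)}\lambda$, plus potentials times variations of lower forms. The coefficients are scalar-dependent internal matrices, possibly with the chirality matrix.
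- At first order in the fermions, the gravitino equation consists of $\gamma^{\mu\nu\rho}D_\nu\psi_\rho$, of matter field strengths times $\psi$, and of the Noether couplings
$$F_{a_1\dots a_{p+1}}\gamma^{a_1\dots a_{p+1}}\gamma^\mu\,t\,\lambda .\tag{10}$$
The internal matrix $t$ is nonzero for every field strength that occurs in $\delta\lambda$. This includes all scalars, and all vectors in $D=6$.

We regard $W_\zeta$ and $S_\zeta$ as $(D-1)$-forms. Equations (2) and (9) give a quick test:
$$V_\zeta\equiv0\quad\Longrightarrow\quad dW_\zeta=0 .\tag{11}$$

### 3.2 Seven dimensions and more

Choose $\zeta$ with no $\lambda$ component, and such that
$$\bar\epsilon\,\mathcal M\psi_\mu\to\delta^0_\mu\,\mathrm{tr}(\mathcal M\gamma_{01234})$$
for any matrix $\mathcal M$. In the chiral ten-dimensional theory, insert the chiral projector in the trace.

Only ranks $5$ and $D-5$ survive. The variations of the bosons involve ranks $1$ and $p-1\le D/2-2$. For $7\le D\le11$ these are smaller than both $5$ and $D-5$. Hence $V_\zeta\equiv0$.

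Take constant scalars, vanishing forms, and
$$e^1=dx^1+x^1dx^2+x^3dx^4,\qquad e^a=dx^a\quad(a\ne1).$$
Only the rank five part of $\gamma^{\mu\nu\rho}\gamma^{ab}\omega_{\nu ab}$ contributes to $W_\zeta$. The torsion-free connection obeys $\omega^{ab}e_ae_b=e_ade^a$. Thus, up to a nonzero constant,
$$W_\zeta=dx^0\,e_ade^a\,e^5\cdots e^{D-1},\qquad dW_\zeta=-2\,dx^0dx^1\cdots dx^{D-1}\neq0 .$$
The chiral projector would add a term containing $dx^0e^0=0$. So (11) fails.

Only the vielbein varies in this configuration. By the last remark of section 2.2, a derivative of the vielbein must occur in the laws even if $dA$ is tolerated. For the eleven-dimensional action and gravitino law of [3], one can keep $F=0$ throughout the argument. The equation of $F$ then vanishes, so it is $\delta\omega$ itself that must contain $de$.

### 3.3 Four, five and six dimensions

Now let $\zeta$ have only $\epsilon\lambda$ components, of rank $p+2$, and let one $p$-form vary together with the vielbein. The rank $p+2$ part of (10) gives, for a suitable such $\zeta$,
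$$W_\zeta=Z\,dA_p,\qquad Z=Z_{a_1\dots a_{D-p-2}}\,e^{a_1}\cdots e^{a_{D-p-2}}\neq0 .$$
The coefficients of $Z$ are constant, except that for $p=0$ they may depend on the varying scalar. In either case
$$dW_\zeta=de^a\,(i_aZ)\,dA_p ,$$
where $i_a$ is contraction with the frame. This is nonzero for suitable $de^a$ and $dA_p$. So (11) fails whenever the chosen bilinear is absent from $\delta q$. This happens in the following cases.

1. *$D=4$ or $5$, with a scalar.* Take $p=0$. Only ranks $0$ and $1$ occur in $\delta q$, and they are independent of rank two.
2. *$D=4$, with spin-$\frac12$ fields but no scalar.* These are $\mathcal N=1$ with vector multiplets and pure $\mathcal N=3$. Take $p=1$. Here $\delta A$ contains the vector bilinear $\bar\epsilon\gamma_a\lambda$, but not the axial one.
3. *$D=6$, with a vector.* Take $p=1$. Only ranks $0,1,2$ occur in $\delta q$. Any three-form field strength enters (10) with even rank and does not contribute to $W_\zeta$.
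4. *$D=6$, the $(2,0)$ theory with five tensor multiplets.* Take $p=0$. The scalars couple to bilinears in the $\mathbf 5$ of $USp(4)$. The rank two bilinears in $\delta q$ are singlets [13].

The only remaining Lagrangian theory with spin-$\frac12$ fields is the six-dimensional $(1,0)$ theory with one tensor multiplet, and possibly hypermultiplets [14]. Take the vielbein flat and the hyperscalars constant. Normalise the dilaton so that the two-form kinetic term is proportional to $e^{-2\phi}(dB)^2$. By (8), condition (9) reads
$$dS_\zeta=\delta_\zeta(Y+L_B).$$

For the rank zero dilatino bilinear, $V_\zeta\propto\partial/\partial\phi$ and $S^\mu_\zeta\propto\partial^\mu\phi$. The antisymmetry in (7) forces $S_\zeta=0$. Hence $Y+L_B$ does not depend on the undifferentiated dilaton.

For a rank two bilinear, $\delta_\zeta\phi=0$ and $\delta_\zeta B=e^\phi Z$, with $Z$ a constant two-form. So $\delta_\zeta(Y+L_B)$ depends on the undifferentiated dilaton through an overall factor $e^{\phi}$. On the other hand, (10) gives
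$$S_\zeta=c_1\,{*Z}\,d\phi+c_2\,e^{-\phi}Z\,dB,\qquad c_2\ne0 ,$$
a term $Z\,{*dB}$ being excluded by (7). Thus $dS_\zeta$ is nonzero and carries $e^{-\phi}$, a contradiction.

The theories without spin-$\frac12$ fields are pure $\mathcal N=1,2$ in $D=4$, the minimal theory in $D=5$, and the theory in $D=11$. The last was excluded in section 3.2. The first two have geometrical formulations [1, 3], and section 4 gives one for the third. Therefore:

**(III)** *Among the supergravities of section 3.1, a geometrical formulation with bosonic auxiliary fields exists exactly for pure $\mathcal N=1$ and $\mathcal N=2$ supergravity in $D=4$ and for minimal supergravity in $D=5$.*

### 3.4 The Chern–Simons term

Consider the minimal $D=5$ or the $D=11$ theory, now allowing auxiliary fermions. Suppose that $L'$ is invariant under $A\to A+d\Lambda$ with all auxiliary fields inert. Then the equations of the $y$'s and their solution are gauge invariant. So $B$, $X$, $M$ and $L_1$ do not depend on the undifferentiated $A$.

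Take a flat vielbein, so that $M$ is constant and (4) applies. Choose $\zeta$ of rank zero in $D=5$ and of rank two in $D=11$, so that $\delta_\zeta e=0$ and $\delta_\zeta A$ is a nonzero constant form. Then $\delta_\zeta L_1=0$.

In (2), both $dW_\zeta$ and the Maxwell term contain only second derivatives. These must cancel, since $\mathcal O_\zeta$ has none. The Chern–Simons term leaves
$$\mathcal O_\zeta\propto\delta_\zeta A\,dA\,dA\not\equiv0 ,$$
which contradicts (4).

**(IV)** *In minimal $D=5$ and in $D=11$ supergravity, no geometrical formulation has all its auxiliary fields invariant under the gauge transformations of $A$.*

The bare potential in the next two sections is therefore unavoidable.

## 4 First order formalism for minimal $D=5$ supergravity

The constructions of section 2.3 are not manifestly covariant. We now give a covariant one that uses only the usual auxiliary fields $\omega^{ab}$ and $F_{ab}$. Its invariance is checked directly.

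### 4.1 The first order Lagrangian

Conventions are in appendix A. Define
$$k^a=\tfrac12\bar\psi\gamma^a\psi,\qquad f=\tfrac12\bar\psi\psi,\qquad\rho=D\psi,\qquad r_a=\bar\psi\gamma_a\rho,\qquad r=\bar\psi\rho,$$
$$T^a=De^a-k^a,\qquad G=dA-f,\qquad H=G-F,\qquad h=e_aT^a,\qquad b=e_ak^a ,$$
where $F=\frac12F_{ab}e^ae^b$. The usual first order form of the theory [15] is, up to an overall factor,
$$L_u=\tfrac12R^{ab}\Sigma_{ab}+\bar\psi\gamma_{(2)}\rho+\tfrac12f(h-b)-\tfrac32Gb+\tfrac12A\,dA\,dA+\tfrac32\big(G-\tfrac12F\big){*F}.$$
We modify it by terms quadratic in the auxiliary equations:
$$L_5=L_u+Q,\qquad Q=-\tfrac12A\,T^aT_a+\tfrac32\,e_aT^aH-\tfrac32A\,H^2 .\tag{12}$$
At $T^a=H=0$ both Lagrangians give the same second order theory.

### 4.2 The supersymmetry transformation laws

We take
$$\delta e^a=\bar\epsilon\gamma^a\psi,\qquad\delta A=\bar\epsilon\psi,\qquad\delta\psi=D\epsilon+\Omega\epsilon,\qquad\Omega=\tfrac18F^{bc}(\gamma_{abc}-4\eta_{ab}\gamma_c)e^a,\tag{13}$$
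and look for $\delta\omega$ and $\delta F$.

Work in the free differential algebra generated by $e,A,\psi,\omega,F_{ab}$ and $T,H,\rho,R,DF_{ab}$, where $dL$ does not vanish for reasons of degree. Let $\iota$ be the antiderivation with
$$\iota\psi=\epsilon,\qquad\iota\rho=\Omega\epsilon,\qquad\iota R^{ab}=\delta\omega^{ab},\qquad\iota DF_{ab}=\delta F_{ab},\tag{14}$$
vanishing on the other generators. Then $\delta=\iota d+d\iota$, so $\delta L\simeq\iota\,dL$.

The formulas of appendix A give, with $\hat\rho=\rho+\Omega\psi$,
$$dL_u=\bar{\hat\rho}\gamma_{(2)}\hat\rho+T^c\mathcal E_c+H\mathcal E+\tfrac12fT^aT_a-\tfrac32k_aT^aH+\tfrac32fH^2+\dots\tag{15}$$
The dots are $\frac32T^cH\,i_c{*F}+\frac32H^2F+\frac12H^3$, and
$$\mathcal E_c=\tfrac12R^{ab}\Sigma_{abc}+e^b\bar\psi\gamma_{cb}\rho+\tfrac12e_cr-\tfrac32Fk_c+\tfrac32\tau_c,$$
$$\mathcal E=\tfrac34DF^{ab}\Sigma_{ab}-\tfrac32e^ar_a+3fF+\tfrac32F^2+\tfrac32k^ci_c{*F},$$
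with $\tau_c=\frac12(F\,i_c{*F}-i_cF\,{*F})$.

The operator $\iota$ annihilates $\hat\rho$ and the dots, while $\iota f=\delta A$ and $\iota k^a=\delta e^a$. The three displayed quadratic terms of (15) are therefore cancelled by the variation of the explicit $A$ and $e_a$ in $Q$. This is possible because, in five dimensions, the bilinears that cause the obstruction are themselves the variations of the bosons. What remains is
$$\delta L_5\simeq T^cU_c+HU,$$
$$U_c=\iota\mathcal E_c-A\,\delta T_c+\tfrac32e_c\,\delta H,\qquad U=\iota\mathcal E+\tfrac32e^c\,\delta T_c-3A\,\delta H .\tag{16}$$
Here
$$\delta T^a=\delta\omega^a{}_be^b+\iota r^a,\qquad\delta H=\iota r-\delta e^c\,i_cF-\tfrac12\delta F_{ab}e^ae^b ,\tag{17}$$
and $\iota(\bar\psi\mathcal M\rho)=\bar\epsilon\mathcal M\rho-\bar\psi\mathcal M\Omega\epsilon$.

The conditions $U_c=U=0$ are sixty linear algebraic equations for the sixty components of $\delta\omega$ and $\delta F$. They contain neither $de$ nor $dA$. It remains to check that their matrix $\mathcal K$ is invertible.

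Put $\varphi=\frac12\delta F_{ab}e^ae^b$. At $A=0$ the homogeneous equations are
$$\delta\omega^{ab}\Sigma_{abc}=3e_c\varphi,\qquad{*\varphi}+e_a\delta\omega^{ab}e_b=0 .$$
The left side of the first is the invertible Palatini map. Its solution is $\delta\omega_{ab}=\frac34\varepsilon_{abcde}e^c\delta F^{de}$, which gives $e_a\delta\omega^{ab}e_b=-9\,{*\varphi}$. The second equation becomes $-8\,{*\varphi}=0$, so both unknowns vanish.

Now $\det\mathcal K$ is a Lorentz invariant polynomial in $A_a$, nonzero at $A=0$. It thus vanishes for at most finitely many values of $A^aA_a$.

Setting $\epsilon=0$ in (16) gives the variation of $L_5$ under arbitrary changes of $\omega$ and $F$. Wherever $\mathcal K$ is invertible, their equations are therefore equivalent to $T^a=H=0$. On this open dense set, (12), (13) and the solution of $U_c=U=0$ form a geometrical formulation.

Two comments complete the result.

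- The exceptional values of $A^aA_a$ can be avoided. Add $T^cp_c+Hp$ to $L_5$, with three-forms $p_c$ and $p$. Fix $\delta\omega$ and $\delta F$ by $\delta T^a=\delta H=0$ in (17), and put $\delta p_c=-\iota\mathcal E_c$, $\delta p=-\iota\mathcal E$. The auxiliary equations are $T^a=H=0$ and $p_c=p=0$. This formulation is geometrical for every $A$ and every invertible vielbein.
- Gauge invariance acts on the auxiliary fields, as (IV) requires. In the version just described it reads $\delta A=d\Lambda$, $\delta p_a=-\Lambda DT_a$, $\delta p=-3\Lambda\,dH$.

## 5 First order formalism for $D=11$ supergravity

By (III), auxiliary fermions are now necessary. We keep the Lagrangian of [3] unchanged and add three algebraic constraints.

### 5.1 The first order Lagrangian

In this section we use the conventions of [3], and redefine
$$k^a=\tfrac{i\kappa^2}2\bar\psi\gamma^a\psi,\qquad a=\tfrac{i\kappa}4\bar\psi\gamma_{(2)}\psi,\qquad b=\tfrac{i\kappa}4\bar\psi\gamma_{(5)}\psi,\qquad P_a=\tfrac i8e_a\bar\psi\gamma_{(6)}\psi,$$
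$$T^a=De^a-k^a,\qquad H=dA-a-F .$$
The independent components of the four-form $F$ are the $F_{abcd}$. The Lagrangian of [3] is
$$L_{11}=-\tfrac1{4\kappa^2}R^{ab}\Sigma_{ab}+\tfrac i2\bar\psi\gamma_{(8)}\rho+\big(T^a+\tfrac12k^a\big)P_a-\tfrac12F{*F}+({*F}+b)(H+F)+\tfrac12ab-\tfrac\kappa3A\,dA\,dA .$$
We use two published facts about it [3, 4].

1. The Euler–Lagrange derivatives with respect to $\omega$ and $F$ are proportional to $T^c\Sigma_{abc}$ and to ${*H}$.
2. After imposing $T^a=H=0$, it is invariant under
$$\delta e^a=i\kappa^2\bar\epsilon\gamma^a\psi,\qquad\delta\psi=D\epsilon+\Omega\epsilon,\qquad\delta A=\bar\epsilon\Phi_2,\qquad\Phi_2:=\tfrac{i\kappa}2\gamma_{(2)}\psi .\tag{18}$$
Here $D+\Omega$ is the supercovariant derivative of [4], with $\Omega$ linear in $e^a$ and in $F_{abcd}$.

Introduce spinor-valued forms $\Phi$, $\Psi$, $\Psi_a$ of degrees $3,6,8$, and multipliers $\xi$, $\chi$, $\chi^a$ of degrees $8,5,3$. Our Lagrangian is
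$$L'_{11}=L_{11}+\bar\xi(\Phi-\Phi_2)+\bar\chi(\Psi-C)+\bar\chi^a(\Psi_a-C_a),\tag{19}$$
$$C=\tfrac{i\kappa}2\gamma_{(5)}\psi+\kappa A\Phi,\qquad C_a=-\tfrac i4e_a\gamma_{(6)}\psi .$$
The new equations set the three brackets and the three multipliers to zero. Those of $\omega$ and $F$ are unchanged. So all these fields are auxiliary, for every invertible vielbein.

Diffeomorphism and Lorentz invariance are manifest. Gauge invariance holds with $\delta A=d\Lambda$ and $\delta\Psi=\kappa\,d\Lambda\,\Phi$.

### 5.2 The supersymmetry transformation laws

We keep $\delta e$ and $\delta\psi$ from (18), with $\omega$ and $F$ independent, and set
$$\delta A=\bar\epsilon\Phi,\qquad\delta\Phi=\delta\Phi_2,\qquad\delta\Psi=\delta C,\qquad\delta\Psi_a=\delta C_a .\tag{20}$$
The three brackets in (19) are then invariant. Write
$$w=\bar\epsilon(\Phi-\Phi_2),\qquad z=\bar\epsilon(\Psi-C),\qquad z_a=\bar\epsilon(\Psi_a-C_a).$$

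We again use the free differential algebra, with $\iota$ defined by (14). A subscript $0$ means that the generators $T^a$ and $H$ are set to zero. Equivalently, $De^a$ is replaced by $k^a$ and $dA$ by $F+a$, so the result contains neither $de$ nor $dA$.

Let $\partial_a=\partial/\partial e^a$. Let $d'$ be the antiderivation with $d'e^a=T^a$ and $d'A=H$, vanishing on everything else. It anticommutes with $\iota$ on polynomials in $e,A,\psi,F_{abcd}$. The Majorana flip gives
$$\iota a=\bar\epsilon\Phi_2,\qquad\iota b=\tfrac{i\kappa}2\bar\epsilon\gamma_{(5)}\psi,\qquad\iota P_a=\bar\epsilon C_a .\tag{21}$$

Expanding in powers of $T$ and $H$,
$$dL_{11}=(dL_{11})_0+T^a\mathcal E_a+H\mathcal E+T^ad'P_a+H\,d'({*F}+b)-\kappa H^2(F+a)-\tfrac\kappa3H^3 ,\tag{22}$$
where
$$\mathcal E_a=(\partial_aL_{11}+DP_a)_0,\qquad\mathcal E=\big(d({*F}+b)\big)_0-\kappa(F+a)^2 .$$
In $\partial_aL_{11}$, the quantities $De$, $dA$ and $F_{abcd}$ are held fixed.

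We first show that $\iota(dL_{11})_0$ vanishes as a spacetime form. The coefficients of $R^{ab}$ and $DF_{abcd}$ in $dL_{11}$ are the Euler–Lagrange derivatives of fact 1. They drop out of $(dL_{11})_0$. So $\iota(dL_{11})_0$ is a function of $e,\psi,\rho,F$, linear in the undifferentiated $\epsilon$. By fact 2 it is a total derivative when $T^a=H=0$, and hence zero. The constraints $T^a=H=0$ leave the values of $e,\psi,\rho,F$ at a point arbitrary. The function therefore vanishes on all configurations.

On $L_{11}$, our variation is $\iota d+d\iota$ plus the extra shift $w$ of $A$. This shift multiplies
$$d({*F}+b)-\kappa\,dA\,dA=\mathcal E+T^a\partial_a({*F}+b)-2\kappa H(F+a)-\kappa H^2 .$$
By (21) and (22), the terms of $\delta L_{11}$ quadratic in $T$ and $H$ add up to
$$-T^ad'\iota P_a-H\,d'\iota b-\kappa H^2\,\bar\epsilon\Phi=T^ad'z_a+H\,d'z .$$
Now $d'z_a=Dz_a-(Dz_a)_0$, and likewise for $z$. We integrate by parts using
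$$DT^a=R^a{}_be^b-Dk^a,\qquad dH=(dH)_0-T^a\partial_a(F+a).$$
The result is
$$\begin{aligned}\delta L_{11}\simeq{}&\mathcal E\,w-(dH)_0\,z-(R^a{}_be^b-Dk^a)\,z_a\\&+T^a\big[\iota\mathcal E_a+w\,\partial_a({*F}+b)+\partial_a(F+a)\,z-(Dz_a)_0\big]\\&+H\big[\iota\mathcal E-2\kappa\,w(F+a)-(dz)_0\big].\end{aligned}$$

The first line is cancelled by the variation of the multipliers in (19), if
$$\delta\bar\xi=-\mathcal E\,\bar\epsilon,\qquad\delta\bar\chi=(dH)_0\,\bar\epsilon,\qquad\delta\bar\chi^a=(R^a{}_be^b-Dk^a)\,\bar\epsilon .\tag{23}$$

Let $\iota_0$ denote $\iota$ with $\delta\omega$ and $\delta F$ set to zero. The curvature enters $\mathcal E_a$ only through $-\frac1{4\kappa^2}R^{bc}\Sigma_{bca}$, and $DF$ enters $\mathcal E$ only through $d{*F}$. Moreover $\mathcal E_a$ contains no $DF$, and $\mathcal E$ no curvature. So the last two lines vanish if
$$\tfrac1{4\kappa^2}\,\delta\omega^{bc}\Sigma_{bca}=\iota_0\mathcal E_a+w\,\partial_a({*F}+b)+\partial_a(F+a)\,z-(Dz_a)_0,\tag{24}$$
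$${*}\big(\tfrac1{4!}\delta F_{abcd}\,e^ae^be^ce^d\big)=-\iota_0\mathcal E+2\kappa\,w(F+a)+(dz)_0 .\tag{25}$$
The left sides are the Palatini map and the Hodge star. Both are algebraically invertible. The right sides contain neither $de$ nor $dA$.

Thus (19), with $\delta e$ and $\delta\psi$ from (18) and the laws (20) and (23)–(25), is a geometrical formulation of eleven-dimensional supergravity, exact in the fermions.

The fields $\Psi_a$ and $\Psi$ absorb the rank six and rank five bilinears, which are not the variation of any boson of the theory. The field $\Phi$ absorbs the variation of the Chern–Simons term. They enter (24) and (25) through their exterior derivatives, just as $\psi$ enters the Deser–Zumino law. As in that case, the action is invariant off shell, and no off-shell closure of the algebra is claimed.

## Appendix A Conventions and useful formulas

In any dimension,
$$\Sigma_{a_1\dots a_n}=\tfrac1{(D-n)!}\varepsilon_{a_1\dots a_D}e^{a_{n+1}}\cdots e^{a_D},\qquad De^a=de^a+\omega^a{}_be^b,\qquad D\psi=d\psi+\tfrac14\omega^{ab}\gamma_{ab}\psi .$$

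The rest of this appendix concerns section 4. There we take $\eta=(+,-,-,-,-)$, which avoids factors of $i$. The $\gamma_a$ are real $8\times8$ matrices with $\{\gamma_a,\gamma_b\}=2\eta_{ab}$ and $\gamma_{abcde}=\varepsilon_{abcde}$. We put $\bar\psi=\psi^T\gamma_0$, with $\gamma_0$ and $\gamma_0\gamma_a$ symmetric, and ${*F}=\frac12F^{ab}\Sigma_{ab}$.

For spinor forms $\alpha,\beta$ of degrees $p,q$,
$$\bar\alpha\mathcal M\beta=-(-1)^{pq}\bar\beta\tilde{\mathcal M}\alpha ,$$
where the tilde reverses the order of the gamma matrices. In particular $\bar\psi\mathcal M\psi$ vanishes for ranks two and three. The five-dimensional Fierz identity is $k^a\gamma_a\psi=f\psi$, and it implies $k^ak_a=f^2$. The Bianchi identities are
$$DT^a=R^a{}_be^b+r^a,\qquad Dk^a=-r^a,\qquad dG=-df=r,\qquad D\rho=\tfrac14R^{ab}\gamma_{ab}\psi .$$

The six terms of $L_u$ then have the differentials
$$\begin{aligned}
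d\big(\tfrac12R^{ab}\Sigma_{ab}\big)&=\tfrac12R^{ab}\Sigma_{abc}(T^c+k^c),\\
d\big(\bar\psi\gamma_{(2)}\rho\big)&=\bar\rho\gamma_{(2)}\rho+T^ae^b\bar\psi\gamma_{ab}\rho+fe^ar_a-br-\tfrac12R^{ab}\Sigma_{abc}k^c+\tfrac12fR_{ab}e^ae^b,\\
d\big(\tfrac12f(h-b)\big)&=\tfrac12(h-b)r+\tfrac12f\big(T^aT_a-R_{ab}e^ae^b-f^2-2e^ar_a\big),\\
d\big(-\tfrac32Gb\big)&=\tfrac32br-\tfrac32G\big(T^ak_a+f^2+e^ar_a\big),\\
d\big(\tfrac12A\,dA\,dA\big)&=\tfrac12(G+f)^3,\\
d\big(\tfrac32(G-\tfrac12F){*F}\big)&=\tfrac32\big[r\,{*F}+\tfrac12H\,DF^{ab}\Sigma_{ab}+(T^c+k^c)(H\,i_c{*F}+\tau_c)\big].
\end{aligned}$$
In their sum, the terms $R^{ab}\Sigma_{abc}k^c$, $fR_{ab}e^ae^b$, $fe^ar_a$, $br$, $f^3$ and $Gf^2$ cancel. Put $G=F+H$ and note that $F^3=0$. The part free of $T$ and $H$ is
$$\bar\rho\gamma_{(2)}\rho+\tfrac32\bar\rho\,(F\gamma_{(1)}+{*F})\psi+\tfrac32(fF^2+k^c\tau_c).\tag{26}$$

To recognise this as a square, let $J=\frac12e^ce^de^aF_a{}^b\gamma_{cdb}$. Clifford multiplication gives
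$$\gamma_{(2)}\,F_{ac}\gamma^ce^a=J-2F\gamma_{(1)},\qquad\gamma_{(2)}\,F^{bc}\gamma_{abc}e^a=6\,{*F}+4J-2F\gamma_{(1)} .$$
Hence $\gamma_{(2)}\Omega=\frac34(F\gamma_{(1)}+{*F})$. Dropping ranks two and three, we also find
$$\overline{\Omega\psi}\,\gamma_{(2)}\Omega\psi=\tfrac3{32}\,\bar\psi\,(F^{bc}\gamma_{abc}+4F_{ac}\gamma^c)e^a\,(F\gamma_{(1)}+{*F})\,\psi=\tfrac32(fF^2+k^c\tau_c).$$
So (26) equals $\bar{\hat\rho}\gamma_{(2)}\hat\rho$. The terms containing $T$ or $H$ are those listed in (15).
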